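\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.3cm,right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hK}{\widehat{K}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title{Chebyshev's bias without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
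\keywords{Chebyshev's bias, prime number races, sign changes, $L$-functions}
\subjclass[2020]{Primary 11N13, 11M26; Secondary 11N45, 11R44}

\begin{abstract}
The usual explanation of Chebyshev's bias needs the Riemann Hypothesis, since one zero off the critical line outweighs the squares of primes.
We stop the race at a suitable random point near $x$ and study the expected lead.
For a race attached to analytic $L$-functions of any degree, we prove that this can be done so that the expected lead has a limiting distribution at the scale $\sqrt{x}/\log x$, with the predicted mean, if and only if no real zero in $(1/2,1)$ contributes to the race.
For Chebyshev's race modulo $4$ the result is unconditional, and the relative displacement of the finish line has standard deviation below $10^{-3}$.
The method also gives information on the original race.
In the absence of real zeros, every level that the normalized race crosses infinitely often by a fixed margin is crossed in every interval $[X,X(\log X)^{D+\epsilon}]$ with $X$ large, where $D$ is the total degree.
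No zero-density estimate is used.
For hypothetical zeros subject only to the usual counting bound, the exponent is optimal up to an absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Chebyshev observed in 1853 that primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$.
He asserted that
\begin{equation}\label{Eq_Cheb}
\sum_{p>2}(-1)^{(p+1)/2}e^{-p/x}\longrightarrow+\infty\qquad(x\to\infty).
\end{equation}
Hardy and Littlewood \cite{HL} and Landau \cite{Landau} showed that this is equivalent to the Riemann Hypothesis for $L(s,\chi_4)$.
Rubinstein and Sarnak \cite{RS} gave the modern description of the bias.
Under the Generalized Riemann Hypothesis (GRH), the lead $\pi(x;4,3)-\pi(x;4,1)$, divided by $\sqrt{x}/\log x$, has a limiting logarithmic distribution with mean $1$.
If the positive ordinates of the zeros are also linearly independent over $\mathbf{Q}$ (LI), the lead is positive on a set of logarithmic density $0.9959\ldots$

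Devin \cite{Devin} extended this theory to a large class of $L$-functions and weakened its hypotheses.
Her limiting distribution exists unconditionally, but it is taken at the scale $x^{\beta_0}/\log x$, where $\beta_0$ is the supremum of the real parts of the zeros.
If GRH fails, the squares of primes are invisible at that scale.
If the supremum is not attained, the distribution is the Dirac mass at $0$.
The difficulty is a real one.
Ford and Konyagin \cite{FK} and Ford, Konyagin and Lamzouri \cite{FKL} showed that hypothetical non-real zeros off the line can forbid orderings, and can hand either team the lead on a set of density one.

A related question, raised by Knapowski and Tur\'an \cite{KT}, asks how long one team can stay ahead.
Ingham \cite{Ingham} proved that $\pi(x)-\Li(x)$ changes sign in every interval $[X,CX]$ if $\beta_0$ is attained; see also \cite{MV}.
Without such a hypothesis, the shortest intervals that we have found in the literature are those of Pintz \cite{PintzSign}, of the shape $[X,X\exp((\log X)^{1/2+o(1)})]$.
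For general arithmetic functions, Kaczorowski and Pintz \cite{KP} work with intervals $[X^{1-\epsilon},X]$.
Large values of $|\psi(x)-x|$ are localized in \cite{SP}.

\medskip

In this paper we show that, for questions about averages with positive weights, only the \emph{real} zeros are an obstruction.
We construct a random finish line that removes the contribution of all non-real zeros to the right of the critical line, and we study the expected lead there.
We obtain the Rubinstein--Sarnak description for this expected lead with neither GRH nor LI (Theorem~\ref{Th_Bias}), and the existence of logarithmic densities with no hypothesis at all (Theorem~\ref{Th_Dens}).
An average cannot be large unless one of the averaged values is large.
We therefore also obtain a theorem on the original race, in intervals $[X,X(\log X)^{D+\epsilon}]$ (Theorem~\ref{Th_Loc}).

Weights whose Mellin transforms vanish at the zeros of an $L$-function are old.
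Chebyshev's identity $\Lambda*1=\log$ gives for instance
\[
\sum_{n}\frac{\chi_4(n)\Lambda(n)}{2\cosh(n/x)}=\sum_n\chi_4(n)(\log n)e^{-n/x},
\]
and Pintz \cite{PintzM} used kernels built from $\zeta$ to isolate a single zero.
We need two further things.
The kernel must be positive and narrow, for an arbitrary $L$-function (Lemmas~\ref{Lem_TwoPoint} and~\ref{Lem_Hermite}).
And the primes must be counted without the weight $\log p$.
Without this weight the zeros become logarithmic branch points, which no fixed Mellin transform can cancel.
We get around this by letting the law of the finish line depend slightly on $x$ (Lemma~\ref{Lem_Stop}).

We do not prove that logarithmic densities exist for the original race, nor do we settle the Shanks--R\'enyi problem.

\subsection{Setting}

We use the \emph{analytic $L$-functions} of \cite[Def.~1.1]{Devin}, and we ask that they be tempered at the ramified and infinite places too.
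Thus $L(f,s)$ has the following properties.
\begin{enumerate}
\item For $\re s>1$ one has $L(f,s)=\sum_n\lambda_f(n)n^{-s}=\prod_p\prod_{j\le d_f}(1-\alpha_{f,j}(p)p^{-s})^{-1}$.
Here $|\alpha_{f,j}(p)|\le1$, with equality for $p\nmid q(f)$.
\item There are $\kappa_j$ with $\re\kappa_j\ge0$ such that
\[
\Lambda(f,s)=q(f)^{s/2}\pi^{-d_fs/2}\prod_{j\le d_f}\Gamma\Bigl(\frac{s+\kappa_j}{2}\Bigr)L(f,s)
\]
is meromorphic of order $1$, with poles at most at $0$ and $1$.
It satisfies $\Lambda(f,s)=\epsilon(f)\Lambda(\bar f,1-s)$, where $|\epsilon(f)|=1$ and $\Lambda(\bar f,s)=\overline{\Lambda(f,\bar s)}$.
\item The product $L(f^{(2)},s)=\prod_p\prod_j(1-\alpha_{f,j}(p)^2p^{-s})^{-1}$ continues meromorphically to a neighbourhood of $\re s\ge1$, with no zero or pole there except possibly at $s=1$.
\end{enumerate}

Let $\cS$ be a finite set of such functions, stable under $f\mapsto\bar f$, and let $D=\sum_{f\in\cS}d_f$.
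A \emph{race} is a family of complex numbers $(a_f)_{f\in\cS}$ with $a_{\bar f}=\overline{a_f}$.
Put
\[
\lambda(p)=\sum_fa_f\lambda_f(p),\qquad
M(s)=\sum_fa_f\ord_sL(f,\cdot),\qquad
\nu=\sum_fa_f\ord_1L(f^{(2)},\cdot),
\]
where poles have negative order.
The \emph{lead} and the normalized lead are the real functions
\[
\Delta(x)=\sum_{p\le x}\lambda(p)+M(1)\Li(x),\qquad E(x)=\frac{\log x}{\sqrt x}\Delta(x).
\]
Here $\Li(x)=\int_2^x\diff t/\log t$ for $x\ge2$, and $\Li(x)=0$ otherwise.
The race is \emph{non-trivial} if $\lambda(p)\ne0$ for some $p$.

The set of \emph{active zeros} is
\[
\cZ=\{\rho=\beta+i\gamma:\ \beta>0,\ \rho\ne1,\ M(\rho)\ne0\}.
\]
It is stable under conjugation, since $M(\bar\rho)=\overline{M(\rho)}$.
We put
\[
\Theta=\sup\bigl(\{\tfrac12\}\cup\{\beta:\rho\in\cZ\}\bigr),\qquad m_\cS=\nu-2M(\tfrac12).
\]
Under GRH, $m_\cS$ is the mean of the limiting distribution of $E$ \cite[Th.~2.1]{Devin}.
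It is the predicted bias.

\subsection{Races with a random finish line}

\begin{defi}
A \emph{blur} is a smooth function $\mu:\R\to(0,\infty)$ of integral $1$ such that $\mu^{(j)}(u)\ll_{j,A}e^{-A|u|}$ for all $j\ge0$ and $A>0$.
We write $\hmu(s)=\int_\R e^{su}\mu(u)\diff u$.
\end{defi}

The function $\hmu$ is entire and decreases rapidly in vertical strips.
It is positive on $\R$, and $\hmu(r)$ grows faster than any exponential as $r\to+\infty$.
For $z,Y\in\R$ and $y>0$ we may therefore define
\begin{equation}\label{Eq_gk}
g(z)=\int_0^\infty\frac{e^{-rz}}{\hmu(r)}\diff r,\qquad
k_Y(y)=y\int_{-\infty}^Yg(z)\mu(y-z)\diff z.
\end{equation}
We show in Lemma~\ref{Lem_Stop} that $k_Y(y)=\Pb(\eta_Y>y)$ for a positive random variable $\eta_Y$.
We also show that $\eta_Y-Y$ converges in law to $\mu(u)\diff u$ as $Y\to\infty$, together with its mean and variance.

\begin{defi}
The \emph{expected lead} for the blur $\mu$ is
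\[
\Delta^\mu(x)=\Ex\,\Delta\bigl(e^{\eta_{\log x}}\bigr),\qquad\text{and we put}\quad E^\mu(x)=\frac{\log x}{\sqrt x}\Delta^\mu(x).
\]
\end{defi}

So the race is stopped at $xe^u$, where $u$ has asymptotically the law $\mu$.
Equivalently, each prime is counted with the weight $k_{\log x}(\log p)$, which decreases from $1$ to $0$.

\section{Statement of the results}

\subsection{Limiting distribution of the expected lead}

\begin{theo}\label{Th_Bias}
There is a blur $\mu$ for which $E^\mu(x)$ stays bounded as $x\to\infty$ if and only if there is no active zero in the real interval $(\frac12,1)$.
Suppose that there is no such zero.
\begin{enumerate}
\item For every $\epsilon>0$ there is a blur $\mu$, with variance at most
\[
V=\epsilon^2+\frac{\pi^2}{4}\sum_{\substack{\rho\in\cZ\\ \beta>1/2,\ \gamma>0}}\frac1{\gamma^2}
\]
and mean in $[-V/4,0]$, such that
\begin{equation}\label{Eq_Main}
E^\mu(x)=m_\cS-\sum_{\substack{\rho\in\cZ\\ \beta=1/2,\ \gamma\ne0}}\frac{M(\rho)\hmu(\rho)}{\rho}\,x^{i\gamma}+o(1).
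\end{equation}
The series converges absolutely, and $0<|\hmu(\rho)|\le1$ in each term.
The function $E^\mu$ has a limiting logarithmic distribution with mean $m_\cS$ and variance $\sum|M(\rho)\hmu(\rho)/\rho|^2$, summed over the same zeros.
This distribution is absolutely continuous unless the sum is empty.
\item There is another blur $\mu$ for which $E^\mu(x)\to m_\cS$.
\end{enumerate}
\end{theo}

\begin{Rk}
\begin{enumerate}
\item The blur depends on the $L$-functions, through their zeros.
Its width in (1) is controlled by a finite computation: if GRH holds up to height $T\ge2$, then $V-\epsilon^2\ll_\cS(\log T)/T$.
\item If GRH holds, the blur in (1) is a Gaussian of standard deviation $\epsilon$.
Letting $\epsilon\to0$ then recovers the distributions of \cite{RS} and \cite{Devin}.
\end{enumerate}
\end{Rk}

If we do not insist on the scale $\sqrt x/\log x$, we need no hypothesis, and the blur can be as narrow as we please.

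\begin{theo}\label{Th_Dens}
Let $\Delta_1,\dots,\Delta_n$ be the leads of finitely many non-trivial races, and let $\epsilon>0$.
There is a blur $\mu$ with $\int u^2\mu(u)\diff u<\epsilon$ such that
\[
\Delta_j^\mu(x)=\frac{x^{b_j}}{\log x}\bigl(P_j(\log x)+o(1)\bigr)\qquad(1\le j\le n),
\]
where $b_j\ge\frac12$ and $P_j$ is a non-zero real trigonometric polynomial.
For every choice of signs, the set of $x$ at which $\Delta^\mu_1(x),\dots,\Delta_n^\mu(x)$ have these signs has a logarithmic density.
These densities add up to $1$.
\end{theo}

Trigonometric polynomials are allowed to have arbitrary real frequencies.

\subsection{Consequences for the original race}

No blur appears in the next statement.

\begin{theo}\label{Th_Loc}
Suppose that $\Theta=\frac12$ or $\Theta\notin\cZ$.
This is the case if there is no active zero in $(\frac12,1)$.
Let $\epsilon>0$ and $I_X=[X,X(\log X)^{D+\epsilon}]$.
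\begin{enumerate}
\item If $\Theta>\frac12$ and $\theta<\Theta$, then for every large $X$ there are $x_+,x_-\in I_X$ with
\[
\Delta(x_+)>x_+^\theta,\qquad\Delta(x_-)<-x_-^\theta.
\]
\item In all cases one has, in $[-\infty,+\infty]$,
\[
\lim_{X\to\infty}\sup_{x\in I_X}E(x)=\limsup_{x\to\infty}E(x),\qquad
\lim_{X\to\infty}\inf_{x\in I_X}E(x)=\liminf_{x\to\infty}E(x).
\]
\item If the race is non-trivial, then $m_\cS$ lies strictly between these two limits.
If $\sum_fa_fd_f\ne0$, they are $+\infty$ and $-\infty$.
\end{enumerate}
\end{theo}

In particular, when $m_\cS\ne0$, the team that is favoured under GRH is ahead somewhere in every $I_X$ with $X$ large.
The new case of the theorem is $\Theta>\frac12$; for $\Theta=\frac12$ we follow Littlewood and Ingham.
We do not obtain an effective value for the threshold on $X$.

The next result is a barrier in the sense of \cite{FK}.
It shows that the explicit formula and the number of zeros cannot give intervals shorter than a power of $\log X$.

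\begin{prop}\label{Prop_Barrier}
For every $D\ge1$ there is a set $\mathcal B$ of non-real numbers with $0.6<\beta<0.7$, stable under conjugation, with the following properties.
For every $T\ge2$, at most $\frac D{20}\log T$ of its elements have $\gamma\in[T,T+1]$.
The series
\[
\Delta_{\mathcal B}(x)=-\sum_{\rho\in\mathcal B}\int_2^x\frac{t^{\rho-1}}{\log t}\diff t,
\]
summed by increasing $|\gamma|$, converges for $x\ge2$.
Finally, there are arbitrarily large $X$ such that $\Delta_{\mathcal B}(x)$ has constant sign and modulus at least $x^{0.6}$ on $[X,X(\log X)^{D/15000}]$.
\end{prop}

Zeros on or to the left of the critical line contribute only $O(\sqrt x\log x)$ to a lead, so they cannot restore a sign change.
We do not claim that $\mathcal B$ occurs among the zeros of an $L$-function.
Zero-density theorems exclude it for Dirichlet $L$-functions, so the proposition concerns only arguments that are valid in every degree.

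\section{Applications to classical and higher degree races}

\subsection{Chebyshev's race and the race between $\pi(x)$ and $\Li(x)$}

\begin{cor}\label{Cor_4}
The following statements hold unconditionally.
\begin{enumerate}
\item Let $\Delta(x)=\pi(x;4,3)-\pi(x;4,1)$.
There is a blur $\mu$ with $\int u^2\mu(u)\diff u<10^{-6}$ such that $E^\mu$ has a limiting logarithmic distribution with mean $1$.
The set $\{x:\Delta^\mu(x)>0\}$ has a logarithmic density, which exceeds $0.86$.
\item For another blur,
\[
\sum_{p>2}(-1)^{(p+1)/2}k_{\log x}(\log p)\sim\frac{\sqrt x}{\log x}.
\]
\item Let $\Delta(x)=\Li(x)-\pi(x)$.
Then (1) holds with $10^{-10}$ in place of $10^{-6}$ and $0.95$ in place of $0.86$.
\end{enumerate}
\end{cor}

Statement (2) is Chebyshev's assertion \eqref{Eq_Cheb}, with $e^{-p/x}$ replaced by another decreasing cut-off at the scale $x$.

\begin{proof}
For $0<s<1$, the alternating series for $L(s,\chi_4)$ and for $(1-2^{1-s})\zeta(s)$ have positive sums.
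So there are no real zeros, and $m_\cS=\nu=1$ in both races.
Theorem~\ref{Th_Bias} applies and gives (2).

GRH holds up to height $T=2.5\cdot10^7$ for $L(s,\chi_4)$ \cite{Platt}, and up to $T=3\cdot10^{12}$ for $\zeta$ \cite{PT}.
For $t\ge T$, the explicit Riemann--von Mangoldt formulas \cite{BMOR,Rosser} show that each function has at most $t\log t/(2\pi)$ zeros with $0<\gamma\le t$.
At most half of them have $\beta>\frac12$.
By partial summation $V-\epsilon^2\le\pi(1+\log T)/(8T)$, which is less than $3\cdot10^{-7}$ and $4\cdot10^{-12}$ respectively.

On the critical line $|\rho|^{-2}=2\re(1/\rho)$, and $\re(1/\rho)>0$ for every non-trivial zero.
So the variance $\sigma^2$ of the limiting distribution is at most $2\sum_\rho\re(1/\rho)$.
By the Hadamard factorization this sum equals, in the two cases,
\[
\log\frac4\pi-\gamma_0+2\frac{L'}{L}(1,\chi_4)=0.1555\ldots\qquad\text{and}\qquad2+\gamma_0-\log4\pi=0.0461\ldots,
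\]
where $\gamma_0$ is Euler's constant.
The distribution has no atom at $0$, so the density exists.
By Cantelli's inequality it is at least $1/(1+\sigma^2)$.
\end{proof}

\subsection{Races between residue classes}

Let $\cS$ consist of the $L$-functions of the primitive characters that induce the non-principal characters modulo $q$.
Put $a_\chi=(\bar\chi(a)-\bar\chi(b))/\varphi(q)$.
Then $\Delta(x)=\pi(x;q,a)-\pi(x;q,b)+O(1)$ and $D=\varphi(q)-1$.
If $a\equiv1\not\equiv b$, then $\sum_\chi a_\chi=1$.
Theorems~\ref{Th_Dens} and~\ref{Th_Loc} give the following.

\begin{cor}
Let $q\ge3$.
\begin{enumerate}
\item There are arbitrarily narrow blurs for which each of the $\varphi(q)!$ orderings of the expected counts $\Ex\,\pi(e^{\eta_{\log x}};q,a)$ has a logarithmic density, and ties have density zero.
\item Suppose that no Dirichlet $L$-function modulo $q$ vanishes on $(\frac12,1)$, and let $b\not\equiv1$ be a reduced class.
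Then $\pi(x;q,1)-\pi(x;q,b)$ changes sign in $[X,X(\log X)^{\varphi(q)}]$ for every large $X$.
\end{enumerate}
\end{cor}

\subsection{Races of higher degree}

Let $F/\mathbf Q$ be a Galois extension with group $G$.
Write $\pi(x;C)$ for the number of unramified primes up to $x$ whose Frobenius class is $C$.

\begin{cor}
Suppose that $\zeta_F$ does not vanish on $(\frac12,1)$, and let $C\ne\{1\}$ be a conjugacy class.
Then $|C|\,\pi(x;\{1\})-\pi(x;C)$ changes sign in $[X,X(\log X)^{|G|^2+1}]$ for every large $X$.
\end{cor}

\begin{proof}
By Artin's induction theorem, the class function $t=|C|\mathbf 1_{\{1\}}-\mathbf 1_C$ is a linear combination of the characters induced from characters $\psi$ of cyclic subgroups $H$.
Averaging with the complex conjugate, we can arrange that $a_{\bar f}=\overline{a_f}$.
The corresponding Hecke $L$-functions are analytic $L$-functions of degree $[G:H]$.
Indeed their second moments are, up to finitely many Euler factors, Artin $L$-functions of virtual characters.
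For fixed $H$ their product over $\psi$ is $\zeta_F$, so they do not vanish on $(\frac12,1)$.
Moreover $D\le|G|^2$ and $\sum_fa_fd_f=t(1)\ne0$.
Apply Theorem~\ref{Th_Loc}.
\end{proof}

Next let $E_1,E_2$ be non-CM elliptic curves over $\mathbf Q$ that do not become isogenous over a quadratic field.
Their Rankin--Selberg $L$-function has $D=4$ and $\nu=-1$ \cite[\S3.2.3]{Devin}.
Let $r$ be its order at $\frac12$.
Theorems~\ref{Th_Bias} and~\ref{Th_Loc} give the negative correlation found in \cite{Devin}, without GRH.

\begin{cor}
Suppose that this $L$-function does not vanish on $(\frac12,1)$, and let $\Delta(x)=\sum_{p\le x}a_p(E_1)a_p(E_2)/p$.
Then $\Delta^\mu(x)\sim-(1+2r)\sqrt x/\log x$ for a suitable blur.
The function $\Delta$ itself changes sign in $[X,X(\log X)^{4+\epsilon}]$ for every large $X$.
\end{cor}

\section{Proof of Theorem~\ref{Th_Bias}}

We write $s=\sigma+it$.
Implied constants may depend on the race and on the blur.
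We use the following standard facts \cite[Th.~5.6, Prop.~5.7]{IK}.
The zeros of $\Lambda(f,s)$ lie in $0\le\sigma\le1$ and are symmetric under $\rho\mapsto1-\bar\rho$.
There are $O(\log(|T|+2))$ of them with $|\gamma-T|\le1$.
One has
\begin{equation}\label{Eq_Had}
\frac{\Lambda'}{\Lambda}(f,s)=B_f+\frac{c_f}{s}+\frac{c_f}{s-1}+\sum_{\rho\ne0,1}\Bigl(\frac1{s-\rho}+\frac1\rho\Bigr)
\end{equation}
for some constants $B_f$ and $c_f$.
Finally, there are heights $T_n\to\infty$ such that, for all $f\in\cS$,
\begin{equation}\label{Eq_Good}
\frac{L'}{L}(f,\sigma\pm iT_n)\ll(\log T_n)^2\qquad(-\tfrac12\le\sigma\le2).
\end{equation}

\subsection{The finish line}

For $r\ge0$ put
\[
W_r(v)=\frac1{\hmu(r)}\int_v^\infty e^{ru}\mu(u)\diff u.
\]

\begin{lem}\label{Lem_Stop}
The function $k_Y$ is continuous on $(0,\infty)$ and decreases from $1$ to $0$.
So $k_Y(y)=\Pb(\eta_Y>y)$ for a positive random variable $\eta_Y$.
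For $Y\ge1$ and $U\ge0$ one has
\begin{equation}\label{Eq_Tails}
\Pb(\eta_Y\le Y-U)\le\int_{-\infty}^{-U}\mu(u)\diff u,\qquad
\Pb(\eta_Y>Y+U)\le W_3(U)+e^{-3(Y+U)}.
\end{equation}
As $Y\to\infty$, the variable $\eta_Y-Y$ converges to $\mu(u)\diff u$ in law and in all moments.
\end{lem}

\begin{proof}
Insert the definition of $g$ in \eqref{Eq_gk} and substitute $u=y-z$.
Everything is positive, and we get
\begin{equation}\label{Eq_k}
k_Y(y)=y\int_0^\infty e^{-ry}W_r(y-Y)\diff r=\int_0^\infty e^{-w}W_{w/y}(y-Y)\diff w.
\end{equation}
The function $W_r(v)$ lies in $[0,1]$ and decreases in $v$.
It increases in $r$, because $\partial_rW_r(v)$ is the covariance of the increasing functions $u$ and $\mathbf 1_{u>v}$ for the probability density $e^{ru}\mu(u)/\hmu(r)$.
Hence the last integrand in \eqref{Eq_k} decreases in $y$.

As $y\to\infty$, we have $W_{w/y}(y-Y)\le W_w(y-Y)\to0$.
Since $\mu>0$ everywhere, $W_r(v)\to1$ as $r\to\infty$ for each fixed $v$.
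So $W_{w/y}(y-Y)\to1$ as $y\to0$.
Dominated convergence gives the first assertion.
It also gives $k_Y(Y+v)\to W_0(v)$, which is the convergence in law.

The first bound in \eqref{Eq_Tails} follows from $W_r\ge W_0$.
For the second, split the last integral in \eqref{Eq_k} at $w=3y$.
These bounds give the convergence of the moments.
\end{proof}

\subsection{An explicit formula for the expected lead}

Put
\[
a(z)=\sum_p\lambda(p)(\log p)\,\mu(\log p-z)+M(1)\int_2^\infty\mu(\log t-z)\diff t.
\]
By the definition of $\eta_Y$,
\[
\Delta^\mu(e^Y)=\sum_p\lambda(p)k_Y(\log p)+M(1)\int_2^\infty\frac{k_Y(\log t)}{\log t}\diff t.
\]
This converges absolutely, since $\Ex e^{\eta_Y}<\infty$ by \eqref{Eq_Tails}.
Inserting \eqref{Eq_gk}, we obtain the exact identity
\begin{equation}\label{Eq_Exact}
\Delta^\mu(e^Y)=\int_{-\infty}^Yg(z)a(z)\diff z.
\end{equation}
This is the reason for the definition of $k_Y$.
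On the right, the primes carry the weight $\log p$ and are smoothed by the fixed function $\mu$.

The function $g$ is smooth, positive and decreasing.
As $1/\hmu$ is bounded on $[0,\infty)$,
\begin{equation}\label{Eq_g}
zg(z)=\int_0^\infty\frac{e^{-w}}{\hmu(w/z)}\diff w\longrightarrow1\qquad(z\to+\infty).
\end{equation}

\begin{lem}\label{Lem_a}
As $z\to+\infty$,
\[
a(z)=-\sum_{\rho\in\cZ}M(\rho)\hmu(\rho)e^{\rho z}+\frac\nu2\,\hmu(\tfrac12)e^{z/2}+o(e^{z/2}),
\]
and $\sum_{\rho\in\cZ}|M(\rho)\hmu(\rho)|<\infty$.
\end{lem}

\begin{proof}
The last assertion follows from the rapid decay of $\hmu$.
Write
\[
H(s)=-\sum_fa_f\frac{L'}{L}(f,s)=\sum_nc(n)n^{-s}.
\]
By Mellin inversion,
\[
\sum_nc(n)\mu(\log n-z)=\frac1{2\pi i}\int_{(2)}H(s)\hmu(s)e^{sz}\diff s.
\]
Using \eqref{Eq_Good}, move the contour to a line $\sigma=-\sigma_0$, with $\frac14<\sigma_0<\frac12$, that contains no trivial zero.
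On that line $H(s)\ll\log(|t|+2)$.
The residue of $H$ at $s$ is $-M(s)$.
For $z\ge0$ the sum is therefore
\[
-M(1)\hmu(1)e^z-\sum_{\rho\in\cZ}M(\rho)\hmu(\rho)e^{\rho z}+O(1).
\]
The first term cancels against $M(1)\int_2^\infty\mu(\log t-z)\diff t=M(1)\hmu(1)e^z+O(1)$.

It remains to remove the prime powers.
Let $Q(x)=\sum_{p\le x}\lambda(p)\log p-\sum_{n\le x}c(n)$.
Property (3) and the Wiener--Ikehara theorem give $Q(x)=\nu\sqrt x+o(\sqrt x)$; see \cite[\S4.3]{Devin}.
By integration by parts and dominated convergence,
\[
\int\mu(\log t-z)\diff Q(t)=-\int_\R Q(e^{z+u})\mu'(u)\diff u=\frac\nu2\,\hmu(\tfrac12)e^{z/2}+o(e^{z/2}).\qedhere
\]
\end{proof}

\begin{prop}\label{Prop_Explicit}
Let $\mu$ be a blur, and let $b=\sup\bigl(\{\frac12\}\cup\{\beta:\rho\in\cZ,\ \hmu(\rho)\ne0\}\bigr)$.
Then
\[
\frac{\log x}{x^b}\Delta^\mu(x)=\nu\,\hmu(\tfrac12)\mathbf 1_{b=1/2}-\sum_{\substack{\rho\in\cZ\\ \beta=b}}\frac{M(\rho)\hmu(\rho)}\rho x^{i\gamma}+o(1).
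\]
\end{prop}

\begin{proof}
By dominated convergence, the zeros with $\beta<b$ contribute $o(e^{bz})$ in Lemma~\ref{Lem_a}.
Together with \eqref{Eq_g} this gives
\[
g(z)a(z)=\frac{\nu\,\hmu(\frac12)}{2}\,\frac{e^{z/2}}{z}\,\mathbf 1_{b=1/2}-\sum_{\beta=b}M(\rho)\hmu(\rho)\frac{e^{\rho z}}z+o\Bigl(\frac{e^{bz}}z\Bigr).
\]
Insert this in \eqref{Eq_Exact}, where the range $z\le1$ contributes a constant.
The result follows because $\int_1^Ye^{\rho z}z^{-1}\diff z=e^{\rho Y}/(\rho Y)+O(e^{bY}/Y^2)$ uniformly for $\re\rho=b$.
\end{proof}

\subsection{Blurs with prescribed zeros}

\begin{lem}\label{Lem_TwoPoint}
Let $\cZ'$ be any set of active zeros with $\gamma>0$.
Let $\epsilon>0$ and $V=\epsilon^2+\frac{\pi^2}4\sum_{\cZ'}\gamma^{-2}$.
There is a blur $\mu$ with variance at most $V$ and mean in $[-V/4,0]$ such that
\[
\hmu(\tfrac12)=1,\qquad|\hmu(\tfrac12+it)|\le e^{-\epsilon^2t^2/2},
\]
and such that the zeros of $\hmu$ are exactly the points $\beta+(2k+1)i\gamma$ with $\beta+i\gamma\in\cZ'$ and $k\in\mathbf Z$.
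\end{lem}

\begin{proof}
For $\rho\in\cZ'$, let $\xi_\rho$ take the two values $\pm\pi/(2\gamma)$, with probabilities proportional to $e^{\mp\pi\beta/(2\gamma)}$.
Then
\[
\Ex e^{s\xi_\rho}=\frac{\cosh(\pi(s-\beta)/(2\gamma))}{\cosh(\pi\beta/(2\gamma))},
\]
which vanishes exactly at the points $\beta+(2k+1)i\gamma$.

Take the $\xi_\rho$ and a standard Gaussian variable $N$ to be independent, and put
\[
\xi=\epsilon N+\sum_{\rho\in\cZ'}(\xi_\rho-\Ex\xi_\rho).
\]
Since $\sum\gamma^{-2}<\infty$, the series converges almost surely, and $\xi$ has variance at most $V$.
By Hoeffding's lemma $\Ex e^{\sigma\xi}\le e^{\sigma^2V/2}$ for real $\sigma$, and the same bound holds for the partial sums.
So $\Ex e^{s\xi}$ is the product of the transforms of the terms.
The factor indexed by $\rho$ is $1+O(\gamma^{-2})$, locally uniformly in $s$.
Hence the product vanishes only where a factor does.

Let $\mu$ be the density of $\xi-2\log\Ex e^{\xi/2}$.
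The Gaussian term makes it smooth and positive, and gives the bound on the critical line.
The exponential moments give the decay of $\mu$ and of its derivatives.
Its mean lies in $[-V/4,0]$ because $1\le\Ex e^{\xi/2}\le e^{V/8}$.
\end{proof}

\subsection{Limiting distribution and end of the proof}

The next lemma is a standard consequence of the Kronecker--Weyl theorem, in the spirit of Jessen and Wintner \cite{JW}.

\begin{lem}\label{Lem_AP}
Let $\Gamma\subset\R$ be countable, and let $\mathbf A$ be the closure of the group $\{\iota(y)=(e^{i\gamma y})_{\gamma\in\Gamma}:y\in\R\}$ in the product of circles.
Let $\Phi(\omega)=\sum_\gamma c_\gamma\omega_\gamma$ be real on $\mathbf A$, with $\sum|c_\gamma|e^{|\gamma|}<\infty$.
Then every function of the form $\Phi(\iota(\log x))+o(1)$ has a limiting logarithmic distribution, which is the image of the Haar measure under $\Phi$.
This distribution is absolutely continuous if $c_\gamma\ne0$ for some $\gamma\ne0$.
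\end{lem}

\begin{proof}
The function $\Phi$ is continuous, and $\iota(y)$ equidistributes in $\mathbf A$ by Weyl's criterion.
This gives the first claim.
For each $\omega\in\mathbf A$, the function $y\mapsto\Phi(\omega\,\iota(y))$ is real analytic, and under the last hypothesis it is not constant.
So under this function the preimage of a Lebesgue null set is null.
By Fubini's theorem and the invariance of the Haar measure, the same is true for $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_Bias}]
Suppose that there is no active zero in $(\frac12,1)$.

For (1), apply Lemma~\ref{Lem_TwoPoint} to $\cZ'=\{\rho\in\cZ:\beta>\frac12,\ \gamma>0\}$.
Then $\hmu$ vanishes at every active zero with $\beta>\frac12$, and nowhere on the critical line.
Proposition~\ref{Prop_Explicit} holds with $b=\frac12$ and gives \eqref{Eq_Main}; the constant term is $\nu-2M(\frac12)=m_\cS$.
Lemma~\ref{Lem_AP} gives the limiting distribution.
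Its mean and variance follow from the orthogonality of characters.

For (2), take $\cZ'=\{\rho\in\cZ:\gamma>0\}$ instead.

Conversely, suppose that $E^\mu$ is bounded for some blur $\mu$.
By \eqref{Eq_Exact}, $a(Y)$ is the derivative of $\Delta^\mu(e^Y)$ divided by $g(Y)$.
The function $1/g$ is increasing and $O(Y)$.
So integration by parts gives $\int_1^Ya(z)\diff z\ll Ye^{Y/2}$, and $\int_1^\infty a(z)e^{-sz}\diff z$ is holomorphic for $\sigma>\frac12$.
By Lemma~\ref{Lem_a}, this integral differs from
\[
-\sum_{\rho\in\cZ}M(\rho)\hmu(\rho)\frac{e^{\rho-s}}{s-\rho}
\]
by a function that is holomorphic for $\sigma>\frac12$.
Hence $\hmu$ vanishes at every active zero with $\beta>\frac12$.
As $\hmu>0$ on $\R$, none of these zeros is real.
\end{proof}

\section{Densities and localization}

\subsection{Blurs that see finitely many zeros}

For Theorem~\ref{Th_Loc} we need blurs with doubly exponential tails.
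Fix $0<\delta<2/D$ and $A>0$, and let
\[
K(u)=c\exp(-A\cosh\delta u),
\]
where $c$ makes the integral equal to $1$.
As $A\to\infty$, one has $\int u^2K(u)\diff u\to0$, and $\hK(s)\to1$ for every $s$.

\begin{lem}\label{Lem_Hermite}
There are arbitrarily large $T$ for which there is a blur $\mu$ with $\frac12K\le\mu\le\frac32K$ and
\[
\hmu(\rho)=\hK(\rho)\,\mathbf 1_{|\gamma|<T}
\]
at every zero $\rho$ of every $\Lambda(f,s)$, $f\in\cS$.
\end{lem}

\begin{proof}
Let $\Xi(s)=(s(1-s))^k\prod_{f\in\cS}\Lambda(f,s)$, with $k$ so large that $\Xi$ is entire and vanishes at $0$ and $1$.
Then $\Xi(\bar s)=\overline{\Xi(s)}$ and $|\Xi(1-s)|=|\Xi(s)|$.
Choose $\delta<\delta_1<\delta_2<2/D$.

\emph{An upper bound for $\Xi$.}
For every $N$ and all $s$,
\begin{equation}\label{Eq_Xi}
\Xi(s)\ll_N(1+|t|)^{-N}\exp\bigl(|\sigma|\log(1+|\sigma|)/\delta_2\bigr).
\end{equation}
For $\sigma\ge2$ the $L$-functions are bounded.
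We apply $|\Gamma(w)|\le\Gamma(\re w+N+2k)/|w|^{N+2k}$ to each gamma factor, and use Stirling's formula together with $D/2<1/\delta_2$.
For $\sigma\le-1$ we use the functional equation.
In the remaining strip we apply the Phragm\'en--Lindel\"of principle to $(s+2)^N\Xi(s)$.

\emph{Comparison of $\hK$ and $\Xi$.}
Let $\Omega_n=\{z:-1<\re z<2,\ |\im z|>T_n\}$, with $T_n$ as in \eqref{Eq_Good}.
On its boundary,
\[
|\Xi(z)|\ge\exp\Bigl(-\frac{\pi D}4|\im z|-O\bigl((\log|\im z|)^2\bigr)\Bigr).
\]
For $\re z\ge\frac12$ this follows from Stirling's formula, the Euler product on $\re z=2$, and integration of \eqref{Eq_Good}.
The other half follows by symmetry.

Since $\delta<2/D$, we can choose $\tau$ with $\pi D/4<\tau<\pi/(2\delta)$.
Move the integral defining $\hK$ to $\im u=\pm\tau$, where $\re\cosh\delta u=\cos(\delta\tau)\cosh(\delta\re u)$.
This gives $\hK(z)\ll e^{-\tau|\im z|}$ for $-1\le\re z\le2$.
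Therefore
\[
\epsilon_n:=\int_{\partial\Omega_n}\Bigl|\frac{\hK(z)}{\Xi(z)}\Bigr|\,|\mathrm dz|\longrightarrow0.
\]

\emph{Interpolation.}
As in Hermite's interpolation formula, define the entire function
\[
R_n(s)=\frac1{2\pi i}\int_{\partial\Omega_n}\frac{\hK(z)}{\Xi(z)}\,\frac{\Xi(s)-\Xi(z)}{s-z}\diff z.
\]
It satisfies $R_n(\bar s)=\overline{R_n(s)}$.
If $\Xi(\rho)=0$, then Cauchy's formula gives
\begin{equation}\label{Eq_Interp}
R_n(\rho)=\frac1{2\pi i}\int_{\partial\Omega_n}\frac{\hK(z)}{z-\rho}\diff z=\hK(\rho)\,\mathbf 1_{|\gamma|>T_n}.
\end{equation}

Suppose that $\sigma\ge3$ or $\sigma\le-2$.
Then $|s-z|\ge1$ on $\Omega_n$ and $\int_{\partial\Omega_n}\hK(z)(s-z)^{-1}\diff z=0$.
So $|R_n(s)|\le\epsilon_n|\Xi(s)|$.
In the strip $-2\le\sigma\le3$ the function $R_n$ is bounded, because $\Xi'$ is bounded there.
Apply the Phragm\'en--Lindel\"of principle to $(s+3)^NR_n(s)$.
We conclude that $R_n/\epsilon_n$ satisfies \eqref{Eq_Xi} for all $s$, uniformly in $n$.

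\emph{Inversion.}
Put $h_n(u)=\frac1{2\pi i}\int_{(\sigma)}R_n(s)e^{-su}\diff s$.
This is a smooth real function that does not depend on $\sigma$, and $\widehat{h_n}=R_n$.
Take $\sigma$ of the same sign as $u$, with $|\sigma|=e^{\delta_1|u|}$.
Then
\[
\frac{|\sigma|\log(1+|\sigma|)}{\delta_2}-\sigma u\le|\sigma|\Bigl(\frac{\log2}{\delta_2}-\Bigl(1-\frac{\delta_1}{\delta_2}\Bigr)|u|\Bigr)\le-2|\sigma|+O(1).
\]
Hence $h_n^{(j)}(u)\ll_j\epsilon_n\exp(-e^{\delta_1|u|})$ for every $j\ge0$.
Since $\delta_1>\delta$, we have $|h_n|\le K/2$ on $\R$ for all large $n$.

Put $\mu=K-h_n$ and $T=T_n$.
By \eqref{Eq_Interp} at $\rho=0$, the function $\mu$ has integral $1$.
By \eqref{Eq_Interp} again, $\hmu$ has the required values.
\end{proof}

\subsection{Existence of the densities}

\begin{lem}\label{Lem_NonDeg}
A non-trivial race has a non-real active zero with $\beta\ge\frac12$.
\end{lem}

\begin{proof}
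Suppose that it has none.
By the symmetry $\rho\mapsto1-\bar\rho$, all non-real zeros then cancel when \eqref{Eq_Had} is summed with the weights $a_f$.
So $H(s)$ is the sum of a constant, finitely many simple fractions, and a linear combination of the functions $\frac{\Gamma'}\Gamma(\frac{s+\kappa_j}2)$.
It follows that $H'(2+it)\to0$ as $t\to\infty$.
But $H'(2+it)$ is an absolutely convergent Dirichlet series, and its coefficients are its mean values against $n^{it}$.
They must all vanish, so $\lambda(p)=0$ for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_Dens}]
We may assume that all the races use the same set $\cS$.
For the $j$-th race, choose a zero $\rho_j$ by Lemma~\ref{Lem_NonDeg}.
Take $A$ so large that $\int u^2K(u)\diff u<\epsilon/2$ and $\hK(\rho_j)\ne0$ for all $j$.
Apply Lemma~\ref{Lem_Hermite} with $T>\max_j|\im\rho_j|$.

Only finitely many zeros have $\hmu(\rho)\ne0$, and the $\rho_j$ are among them.
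So Proposition~\ref{Prop_Explicit} gives the stated formula, with a trigonometric polynomial $P_j$.
If $b_j>\frac12$, the supremum defining $b_j$ is attained, so $P_j\ne0$.
If $b_j=\frac12$, then $\rho_j$ contributes a non-zero frequency, so again $P_j\neq 0$.

View all the $P_j$ as functions on one torus $\mathbf A$.
By Lemma~\ref{Lem_AP} their zero sets have Haar measure zero.
So each choice of signs defines an open subset of $\mathbf A$ with null boundary, and these subsets cover almost all of $\mathbf A$.
Equidistribution of $\iota(\log x)$ completes the proof.
\end{proof}

\subsection{Localization when there are zeros off the line}

\begin{proof}[Proof of Theorem~\ref{Th_Loc} for $\Theta>\frac12$]
It suffices to prove (1), which implies (2) and (3).
There are finitely many real active zeros, and all of them are less than $\Theta$.
So we may assume that $\theta$ exceeds these zeros and exceeds $\frac12$.
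Pick an active zero $\rho_0$ with $\re\rho_0>\theta$.

Choose $\delta<2/D$ and $\kappa>1/\delta$ with $2\kappa<D+\epsilon$.
Take $A$ such that $\hK(\rho_0)\ne0$, and apply Lemma~\ref{Lem_Hermite} with $T>|\im\rho_0|$.
By Proposition~\ref{Prop_Explicit},
\begin{equation}\label{Eq_P}
\Delta^\mu(e^Y)=\frac{e^{bY}}Y\bigl(P(Y)+o(1)\bigr)
\end{equation}
for some $b>\theta$ and some non-zero real trigonometric polynomial $P$.
Since $b$ is not an active zero, $P$ has mean zero, and so it takes both signs.
By almost periodicity there are $c_0,\ell>0$ such that every interval of length $\ell$ contains a point where $P\ge c_0$ and a point where $P\le-c_0$.

Put $U=\kappa\log Y$.
We have $\mu(u)\ll\exp(-\frac A2e^{\delta|u|})$, and $e^{\delta U}=Y^{\delta\kappa}$ with $\delta\kappa>1$.
So \eqref{Eq_Tails} gives
\[
\Ex\bigl(e^{\eta_Y}\mathbf 1_{|\eta_Y-Y|>U}\bigr)\ll e^Y\int_{|u|>U}e^{4|u|}\mu(u)\diff u+e^{-2Y}=o(1).
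\]
Recall that $\Delta(x)\ll x$.
Suppose that $\Delta(x)\le x^\theta$ whenever $|\log x-Y|\le U$.
Then
\[
\Delta^\mu(e^Y)\le e^{\theta(Y+U)}+o(1)=o(e^{bY}/Y).
\]
This contradicts \eqref{Eq_P} if $Y$ is large and $P(Y)\ge c_0$.

The interval $\log I_X$ has length $(D+\epsilon)\log\log X$, and $2\kappa<D+\epsilon$.
For large $X$ it therefore contains $[Y-U,Y+U]$ for some $Y$ with $P(Y)\ge c_0$.
This gives $x_+$.
The point $x_-$ is found in the same way.
\end{proof}

\subsection{Localization when the active zeros are on the line}

\begin{proof}[Proof of Theorem~\ref{Th_Loc} for $\Theta=\frac12$]
By symmetry, all active zeros now lie on the critical line.
The truncated explicit formula and partial summation (\cite[(5.53)]{IK}, \cite[\S\S4.2--4.3]{Devin}) are linear in $f$, so the other zeros cancel.
They give
\[
E(e^y)=\nu-\sum_{\rho\in\cZ,\ |\gamma|\le T}\frac{M(\rho)}\rho e^{i\gamma y}+o(1)\qquad(e^{y-2}\le T\le e^y).
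\]
Fix a smooth probability density $\phi$ supported in $[-1,1]$.
For $0<h\le1$ put
\[
F_h(y)=\nu-\sum_{\rho\in\cZ}\frac{M(\rho)}\rho\,\widehat\phi(ih\gamma)\,e^{i\gamma y}.
\]
This function is uniformly almost periodic, with mean $m_\cS$.
Its terms with $|\gamma|>T$ contribute $O((\log T)/(hT))$.
Averaging the explicit formula with $T=e^{y-1}$, we get
\begin{equation}\label{Eq_Av}
\int E(e^{y+hu})\phi(u)\diff u=F_h(y)+o(1),\qquad\text{uniformly for }e^{-2y/3}\le h\le1.
\end{equation}

Let $\Sigma=\sup_{h,y}F_h(y)$.
If $h=e^{-2y/3}$, then $\Delta$ varies by $O(e^{y/3})$ over the range of integration.
The left side of \eqref{Eq_Av} is then $E(e^y)+o(1)$.
Hence $\limsup E\le\Sigma$.

Conversely, let $v<v'<\Sigma$.
For some fixed $h$, the inequality $F_h>v'$ holds somewhere, and hence somewhere in every interval of some fixed length.
By \eqref{Eq_Av}, $\sup_{I_X}E>v$ for all large $X$.
Thus $\sup_{I_X}E\to\Sigma=\limsup E$.
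Applying this to $-E$ as well proves (2).

If the race is non-trivial, then $F_h$ is not constant for small $h$, by Lemma~\ref{Lem_NonDeg}.
So it takes values on both sides of $m_\cS$.

Finally, let $r>1$ and $s=\frac12\pm r$.
Since $\sum|M(\rho)|/|\rho|^2<\infty$,
\[
\lim_{h\to0}\int_0^\infty F_h(\pm y)\,re^{-ry}\diff y=\nu-\Bigl(1-\frac1{2s}\Bigr)\sum_{\rho\in\cZ}M(\rho)\Bigl(\frac1{s-\rho}+\frac1\rho\Bigr).
\]
Let $r\to\infty$.
By \eqref{Eq_Had}, the last sum is $\sum_fa_f\frac{\Lambda'}\Lambda(f,s)+O(1)$.
By Stirling's formula and the functional equation, this equals $\pm\frac12\bigl(\sum_fa_fd_f\bigr)\log r+O(1)$.
So if $\sum_fa_fd_f\ne0$, the family $(F_h)$ is unbounded both above and below.
This proves (3).
\end{proof}

\subsection{A barrier to shorter intervals}

We use the fact that high frequencies can imitate a slowly varying function on a long interval, by Lagrange extrapolation.
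The required coefficients are produced by moving the zeros very slightly.

\begin{proof}[Proof of Proposition~\ref{Prop_Barrier}]
\emph{One block of zeros.}
Fix $\beta\in(0.6,0.7)$ and let $Y$ be large.
Put
\[
T=Y^{1/10},\qquad U=\frac D{700}\log T,\qquad n=\lceil30TU\rceil.
\]
Let $\gamma_1,\dots,\gamma_n$ be an arithmetic progression in $\frac{2\pi}Y\mathbf Z$, with first term $(1+o(1))T$ and step $h=(1+o(1))/(30U)$.
A unit interval contains at most $(\frac{3D}{70}+o(1))\log T$ of these numbers, and $\frac3{70}<\frac1{20}$.

For $w$ in the polydisc $|w_k|\le Y^{-1/2}$, put
\[
z_k=\beta+i\gamma_k+w_k,\qquad\ell_k(w)=\prod_{j\ne k}\frac{\beta-z_j}{z_k-z_j}.
\]
Each factor has modulus between $1/Y$ and $Y$, and is $1+o(1)$ times its value at $w=0$.
So $\ell_k$ has a continuous logarithm of size $O(n\log Y)=o(Y^{1/2})$.
The map $w\mapsto(Y^{-1}\log\ell_k(w))_k$ therefore sends the polydisc into itself.
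By Brouwer's theorem it has a fixed point, at which
\[
e^{z_kY}=e^{\beta Y}\ell_k\qquad(1\le k\le n).
\]

The sum $\sum_k\ell_ke^{z_ku}$ is the value at $\beta$ of the polynomial that interpolates $z\mapsto e^{zu}$ at the points $z_k$.
For $|u|\le U$, the Hermite--Genocchi bound for divided differences gives
\[
\Bigl|\sum_k\ell_ke^{z_ku}-e^{\beta u}\Bigr|\le\frac{(3T)^nU^ne^U}{n!}\le\Bigl(\frac e{10}\Bigr)^ne^U=o(e^{-U}).
\]
The block consists of the $z_k$ and their conjugates.
Its contribution to $\Delta_{\mathcal B}(e^y)$ has derivative
\begin{equation}\label{Eq_Block}
-\frac2y\re\sum_ke^{z_ky}=-(2+o(1))\frac{e^{\beta y}}y\qquad(|y-Y|\le U).
\end{equation}

For $y$ in a fixed compact subset of $[\log2,\infty)$, all partial sums of this contribution tend to $0$ uniformly as $Y\to\infty$.
Indeed, replacing the $w_k$ by $0$ costs $O(nY^{-1/2})$.
Two integrations by parts then give
\[
\int_{\log2}^y\frac{e^{z_kv}}v\diff v=\Bigl[\frac{e^{z_kv}}{z_kv}\Bigr]_{\log2}^y+O(T^{-2}).
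\]
The geometric sums $\sum_ke^{i\gamma_kv}$ are $O(1/h)$.
By partial summation, the total is $O(U/T+n/T^2+nY^{-1/2})=o(1)$.

\emph{Infinitely many blocks.}
Take an increasing sequence $(\beta_j)$ in $(0.6,0.7)$.
Choose $Y_j$ inductively, so large that the following conditions hold.
\begin{itemize}
\item The ordinates of the $j$-th block are more than twice the earlier ones, and its real parts lie in $(0.6,\beta_{j+1})$.
\item Its partial sums are at most $2^{-j}$ for $y\le Y_{j-1}+U_{j-1}$.
\item The sum of the first $j$ blocks has derivative at most $-e^{\beta_jy}/y$ for $|y-Y_j|\le U_j$.
\end{itemize}
The last condition can be met by \eqref{Eq_Block}, since the earlier blocks have real parts less than $\beta_j$.

Let $\mathcal B$ be the union of the blocks.
Then $\Delta_{\mathcal B}$ converges, and the later blocks contribute at most $1$ on the $j$-th window.
If the sum of the first $j$ blocks is at most $0$ at $Y_j$, then $\Delta_{\mathcal B}(e^y)\le-e^{0.6y}$ on $[Y_j+U_j/2,Y_j+U_j]$ for large $j$.
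Otherwise $\Delta_{\mathcal B}(e^y)\ge e^{0.6y}$ on $[Y_j-U_j,Y_j-U_j/2]$.
Both intervals have length $\frac D{14000}\log Y_j$, which proves the proposition.
\end{proof}

\end{document}
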